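\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\dLCHP}{\ensuremath{\mathsf{dL}_{\mathrm{CHP}}}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\PA}{\ensuremath{\mathsf{PA}}}
\newcommand{\Ztwo}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\FOLR}{\ensuremath{\mathrm{FOL}_{\mathbb R}}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\ac}[1]{_{\{#1\}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\pr}{{\downarrow}}
\newcommand{\dom}{\mathbin{\&}}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\cM}{\mathcal M}
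\newcommand{\cN}{\mathcal N}

\begin{document}
\title{The Deductive Power of the Dynamic Logic of Communicating Hybrid Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deductive Power of \dLCHP}
\institute{}
\maketitle

\begin{abstract}
This paper determines what a compositional calculus for \dLCHP, the dynamic
logic of communicating hybrid programs, can prove without an oracle.
We extend the calculus of Brieger, Mitsch, and Platzer so that every formula
is provably equivalent to one without modalities. In particular, differential
equations are eliminated by invariants and induction, with no axiom about
numerical approximation. A safety formula is derivable exactly if its validity
is provable in the system \ACA{} of arithmetical analysis. For safety formulas
with bounded integer quantifiers, the calculus is complete relative to the
$\Pi^0_2$ sentences of integer arithmetic, whereas earlier oracles are as hard
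as second-order arithmetic. With the least upper bound principle added, the
calculus derives exactly the formulas that second-order arithmetic proves valid.
\end{abstract}

\section{Introduction}

Communicating hybrid programs (CHPs) describe systems whose components compute,
follow differential equations, and exchange messages in a common time.
Brieger, Mitsch, and Platzer~\cite{BMP23} introduced their dynamic logic
\dLCHP, which joins differential dynamic logic \dL~\cite{Pla08} with
assumption-commitment (ac) reasoning~\cite{MC81,ZRE85}. Their main theorem is
the soundness of a compositional calculus. It leaves open which properties have
a proof. No effective calculus proves all true ones, since CHPs simulate
counter machines.

The best answer so far is relative completeness. The same authors
proved an extended calculus complete relative to an oracle for first-order
properties of differential equations and traces~\cite{BMP24}. That oracle
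defines the integers inside the reals, so it is as hard as second-order
arithmetic. It also takes over all reasoning about differential equations, so
the result does not tell what the calculus proves by itself. Completeness
without an oracle is known in \dL{} for invariants~\cite{PT20} and for robust
properties~\cite{PQ25,PQ26,AP26}, but not for the safety of programs with
unbounded loops, where it is impossible.

This paper gives an exact answer. Our calculus is sound and has a decidable set
of axioms. It has three further properties.
\begin{enumerate}
\item It proves every formula equivalent to a formula without modalities
(Theorem~\ref{thm:elim}). Hence it is complete relative to an oracle that
knows nothing about differential equations or programs.
\item It derives a safety formula if and only if \ACA{} proves the formula
valid (Theorem~\ref{thm:power}). The system \ACA{} contains the usual
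elementary theory of limits, compactness, and differential
equations~\cite{Sim09}, so every safety argument by these means has a
counterpart in the calculus. With least upper bounds added, the same holds for
\emph{all} formulas and full second-order arithmetic.
\item For safety formulas with bounded integer quantifiers, one true $\Pi^0_2$
sentence about the integers is all that a proof needs from an oracle. No oracle
is needed exactly if Peano arithmetic proves that sentence
(Theorem~\ref{thm:pi}).
\end{enumerate}
None of these results assumes robustness, bounded time, solvable differential
equations, or open or closed domain constraints.

Two ideas carry the proofs. First, a single semialgebraic invariant with
parameters describes a tube around one Euler step. Induction inside the
calculus chains any number of these tubes, and one ghost variable rules out
blow-up. Second, the reals of a model of the calculus may have gaps, but
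invariants force every crossing of a domain boundary to happen at a time that
exists in the model. Runs of the model therefore remain runs when gaps are
filled.

\section{Dynamic Logic of Communicating Hybrid Programs}

We recall \dLCHP{} from~\cite{BMP23}, fix some conventions, and then present
the calculus and the results.

\subsection{Syntax}

Variables range over reals, integers $\mathbb N$, or traces. The real variable
$\mu$ is the global time. A trace is a finite sequence of events
$\dia{\ch,u,t}$ with channel $\ch$, value $u$, and timestamp $t$. We identify
channel names with numerals.

\begin{definition}[Terms, programs, formulas]
Let $\theta,\theta_i$ be rational polynomials in real variables, $\chi$ a
formula of first-order real arithmetic \FOLR, and $Y$ a finite set of channels.
Real terms, integer terms, trace terms, and programs are
\begin{align*}
\eta&::=\theta\mid\eta+\eta\mid\eta\cdot\eta\mid
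 \mathrm{val}(te[ie])\mid\mathrm{time}(te[ie])\\
ie&::=n\mid0\mid1\mid ie+ie\mid|te|\mid\mathrm{chan}(te[ie])\\
te&::=h\mid\epsilon\mid\dia{n,\theta_1,\theta_2}\mid te\cdot te\mid te\pr Y\\
\alpha,\beta&::=x:=\theta\mid x:=*\mid{?\chi}\mid x'=\theta\dom\chi\mid
 \alpha;\beta\mid\alpha\cup\beta\mid\alpha^*\mid
 \ch!\theta\mid\ch?x\mid\alpha\|\beta .
\end{align*}
The channel $n$ of an event is a name or an integer variable.
Formulas are built from comparisons $=$, $\ge$, and $\preceq$ (prefix) by
connectives, quantifiers, boxes $[\alpha]\psi$, and ac-boxes
$[\alpha]\ac{A,C}\psi$. A formula without boxes of either kind is
\emph{first-order}.
\end{definition}

Free variables $\FV$, bound variables $\BV$, and accessed channels $\CN$ are as
in~\cite{BMP23}. A differential equation binds $\mu$, and communication binds
the trace variable that records it. In $\alpha\|\beta$, neither side mentions a
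real variable other than $\mu$ that the other side binds. In
$[\alpha]\ac{A,C}\psi$, no real variable bound by $\alpha$ is free in $A$
or~$C$. The set $\CN(\alpha)$ holds the channels occurring in $\alpha$, and
$g\pr\alpha$ abbreviates $g\pr\CN(\alpha)$. A first-order formula has
$\CN(\varphi)\subseteq Y$ if all its trace variables occur under projections to
subsets of $Y$.

We adopt three conventions. Each program has one recorder variable, written
$h$, as intended for system models in~\cite{BMP23} and required
in~\cite{BMP24}. The time $\mu$ is never the target of a receive statement, and
it is not assigned inside a parallel composition. One channel name $\aux$ is
not used by programs.

\begin{definition}[Safety formulas]
A \emph{condition} $Q$ is built from atomic formulas and \FOLR{} formulas by
connectives and integer quantifiers. \emph{Safety formulas} are
\[S::=Q\mid S\wedge S\mid S\vee S\mid\forall z\,S\mid[\alpha]S\mid
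[\alpha]\ac{Q,S}S,\]
with $z$ of any sort. A safety formula is \emph{bounded} if the integer
quantifiers in its conditions are bounded by terms.
\end{definition}

The programs in a safety formula are arbitrary. For example, the convoy
specification of~\cite{BMP23} and the contracts of its two cars are bounded
safety formulas.

\subsection{Semantics}

Fix a vector $x$ that contains $\mu$ and all real variables of a program, and
let $a,b,c$ be values for $x$. The relation $F_\alpha(a,g,b)$ says that $\alpha$
can finish in $b$ from $a$ with communication $g$. The relation $P_\alpha(a,g)$
says that a possibly unfinished run from $a$ communicates $g$. Together they
make up the denotational semantics of~\cite{BMP23}.

We view a differential equation as a polynomial vector field $f$ on all of $x$,
with $f_\mu=1$ and with component $0$ for the variables that it leaves
unchanged. Solutions $\xi$ are parametrized by the value of $\mu$. The relation
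$\Flow(a,b)$ holds if a solution on $[a_\mu,b_\mu]$ leads from $a$ to $b$ and
satisfies the domain constraint $\chi$ throughout. The vector $x_\alpha$
consists of $\mu$ and the real variables bound by $\alpha$, and $b_\alpha$ is
the corresponding part of $b$. For $\gamma\equiv\alpha\|\beta$, the formula
$J(g)$ says that $g=g\pr\gamma$ and that the timestamps in $g$ do not decrease.

\begin{definition}[Program semantics]\label{def:sem}
Atomic programs have $P_\alpha(a,g)\equiv g=\epsilon\vee\exists b\,F_\alpha(a,g,b)$
and the following $F_\alpha(a,g,b)$:
\begin{align*}
x_i:=\theta:&\quad g=\epsilon\wedge b=a[x_i\mapsto\theta(a)]\\
x_i:=*:&\quad g=\epsilon\wedge\exists u\;b=a[x_i\mapsto u]\\
?\chi:&\quad g=\epsilon\wedge b=a\wedge\chi(a)\\
x'=\theta\dom\chi:&\quad g=\epsilon\wedge\Flow(a,b)\\
\ch!\theta:&\quad g=\dia{\ch,\theta(a),a_\mu}\wedge b=a\\
\ch?x_i:&\quad\exists u\,(g=\dia{\ch,u,a_\mu}\wedge b=a[x_i\mapsto u]).
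\end{align*}
Choice is disjunction. The relation $F_{\alpha^*}(a,g,b)$ holds if there is a
\emph{chain} $a=c_0,\dots,c_n=b$ with a factorization $g=g_0\cdots g_{n-1}$
such that $F_\alpha(c_i,g_i,c_{i+1})$ for all $i<n$. Finally,
\begin{align*}
F_{\alpha;\beta}(a,g,b)&\equiv\exists c,k,l\,(g=k\cdot l\wedge F_\alpha(a,k,c)\wedge F_\beta(c,l,b))\\
P_{\alpha;\beta}(a,g)&\equiv P_\alpha(a,g)\vee\exists c,k,l\,(g=k\cdot l\wedge F_\alpha(a,k,c)\wedge P_\beta(c,l))\\
P_{\alpha^*}(a,g)&\equiv\exists c,k,l\,(g=k\cdot l\wedge F_{\alpha^*}(a,k,c)\wedge P_\alpha(c,l))\\
F_{\alpha\|\beta}(a,g,b)&\equiv J(g)\wedge
 \textstyle\bigwedge_{\pi\in\{\alpha,\beta\}}\exists c\,(F_\pi(a,g\pr\pi,c)\wedge c_\pi=b_\pi)\\
 &\qquad\wedge(b=a\text{ outside }x_\alpha,x_\beta)\\
P_{\alpha\|\beta}(a,g)&\equiv J(g)\wedge P_\alpha(a,g\pr\alpha)\wedge P_\beta(a,g\pr\beta).
\end{align*}
\end{definition}

\begin{definition}[Formula semantics]\label{def:fsem}
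Write $\psi(b,k)$ for $\psi$ at $x=b$ and $h=k$, and $A(k)$ for $A$ at $h=k$.
The box $[\alpha]\psi$ means
$\forall g,b\,(F_\alpha(x,g,b)\to\psi(b,h\cdot g))$.
The ac-box $[\alpha]\ac{A,C}\psi$ means
\begin{align*}
&\forall g\,\big(P_\alpha(x,g)\wedge(\forall k{\prec}g\;A(h\cdot k))\to C(h\cdot g)\big)\\
{}\wedge{}&\forall g,b\,\big(F_\alpha(x,g,b)\wedge(\forall k{\preceq}g\;A(h\cdot k))\to\psi(b,h\cdot g)\big).
\end{align*}
\end{definition}

\begin{remark}
In~\cite{BMP23} all traces are chronological, which makes concatenation
partial. We admit all finite sequences as traces and ask for chronology in $J$
only. Programs that do not assign $\mu$ have the same runs either way.
\end{remark}

\subsection{Calculus}

Figure~\ref{fig:calc} shows the modal axioms. We abbreviate
\[\dia\alpha\psi\equiv\neg[\alpha]\neg\psi,\qquad
\Box_\alpha C\equiv[\alpha]\ac{\top,C}\top,\qquad
\Diamond_\alpha C\equiv\neg\Box_\alpha\neg C .\]
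Part (a) is taken from~\cite{BMP23}. The remaining axioms of that paper
(solutions, global time, and two weakening principles) may be added without
affecting any result. The injection axiom $[\|]$ applies on either side of
$\|$. It keeps its original side condition: the only real variable bound by
$\beta$ that may be free in $\psi$ is $\mu$, none is free in $A$ or $C$, and
$\CN(\lambda)\cap\CN(\beta)\subseteq\CN(\alpha)$ for $\lambda\in\{A,C,\psi\}$.

\begin{figure}[tp]
\small
\[\begin{array}{ll}
\multicolumn{2}{l}{\text{(a) Axioms and rules from \cite{BMP23}}}\\[2pt]
{[:=]}&[x:=\theta]\psi(x)\leftrightarrow\psi(\theta)\qquad
 [{:}*]\;\;[x:=*]\psi\leftrightarrow\forall x\,\psi\\
{[?]}&[?\chi]\psi\leftrightarrow(\chi\to\psi)\qquad
 [\top]\;\;[\alpha]\psi\leftrightarrow[\alpha]\ac{\top,\top}\psi\\
{[;]}&[\alpha;\beta]\ac{A,C}\psi\leftrightarrow[\alpha]\ac{A,C}[\beta]\ac{A,C}\psi\\
{[\cup]}&[\alpha\cup\beta]\ac{A,C}\psi\leftrightarrow[\alpha]\ac{A,C}\psi\wedge[\beta]\ac{A,C}\psi\\
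{[{}^*]}&[\alpha^*]\ac{A,C}\psi\leftrightarrow[?\top]\ac{A,C}\psi\wedge[\alpha]\ac{A,C}[\alpha^*]\ac{A,C}\psi\\
\ax I&[\alpha^*]\ac{A,C}\psi\leftrightarrow[?\top]\ac{A,C}\psi\wedge[\alpha^*]\ac{A,\top}(\psi\to[\alpha]\ac{A,C}\psi)\\
{[!]}&[\ch!\theta]\psi(h)\leftrightarrow\forall h_0\,(h_0=h\cdot\dia{\ch,\theta,\mu}\to\psi(h_0))\\
{[!]_{\mathrm{ac}}}&[\ch!\theta]\ac{A,C}\psi\leftrightarrow C\wedge\big(A\to[\ch!\theta](C\wedge(A\to\psi))\big)\\
{[\ch?]}&[\ch?x]\ac{A,C}\psi\leftrightarrow[x:=*][\ch!x]\ac{A,C}\psi\\
{[\epsilon]}&[\alpha]\ac{A,C}\psi\leftrightarrow C\wedge(A\to[\alpha]\psi)\qquad(\CN(\alpha)=\emptyset)\\
{[\wedge]}&[\alpha]\ac{A,C_1\wedge C_2}(\psi_1\wedge\psi_2)\leftrightarrow[\alpha]\ac{A,C_1}\psi_1\wedge[\alpha]\ac{A,C_2}\psi_2\\
{[\|]}&[\alpha]\ac{A,C}\psi\to[\alpha\|\beta]\ac{A,C}\psi\qquad(\text{side condition in the text})\\[3pt]
\ax M&\dfrac{A_2\to A_1\quad C_1\to C_2\quad\psi_1\to\psi_2}{[\alpha]\ac{A_1,C_1}\psi_1\to[\alpha]\ac{A_2,C_2}\psi_2}
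 \qquad\ax G\;\;\dfrac{C\wedge\psi}{[\alpha]\ac{A,C}\psi}\\[12pt]
\multicolumn{2}{l}{\text{(b) Principles of \dL, for a differential equation $o$ and $\rho,\chi\in\FOLR$}}\\[2pt]
\ax V&\varphi\to[\alpha]\ac{\top,\varphi}\varphi\qquad(\FV(\varphi)\cap\BV(\alpha)=\emptyset)\\
\ax B&\forall z\,[\alpha]\psi\to[\alpha]\forall z\,\psi\qquad(z\notin\FV(\alpha)\cup\BV(\alpha))\\
\ax{DW}&[o\dom\chi]\chi\\
\ax{DR}&[o\dom\chi]\rho\wedge[o\dom\rho]\psi\to[o\dom\chi]\psi\\
\ax{DG}&[o\dom\chi]\psi\leftrightarrow[o,z'=\theta\dom\chi]\psi\qquad(z\text{ fresh for }o,\chi,\theta,\psi,\mu)\\
\ax{Inv}&\rho\to[o\dom\chi]\rho\qquad(\text{if this formula is valid})\\
\ax{Ex}&\mu\le t\wedge[o\dom\mu\le t]\,\|x\|\le r\to\dia{o\dom\mu\le t}\,\mu=t\qquad(t,r\text{ not in }x)\\[6pt]
\multicolumn{2}{l}{\text{(c) Histories and parallelism, with $h_0,g,b$ fresh}}\\[2pt]
\ax{AT}&h=h_0\to\big([\alpha]\ac{A,C}\psi\leftrightarrow[\alpha]\ac{\top,\,A^{\prec}\to C}(A^{\preceq}\to\psi)\big)\\
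\ax{Hist}&h=h_0\to[\alpha\|\beta]\ac{\top,H}H\\
\ax{Join}_P&h=h_0\wedge J(g)\wedge\bigwedge_{\pi\in\{\alpha,\beta\}}\Diamond_\pi\,h=h_0\cdot(g\pr\pi)\to\Diamond_{\alpha\|\beta}\,h=h_0\cdot g\\
\ax{Join}_F&h=h_0\wedge J(g)\wedge\bigwedge_{\pi\in\{\alpha,\beta\}}\dia\pi(h=h_0\cdot(g\pr\pi)\wedge x_\pi=b_\pi)\\
&\qquad\to\dia{\alpha\|\beta}(h=h_0\cdot g\wedge x_\alpha=b_\alpha\wedge x_\beta=b_\beta)
\end{array}\]
\caption{Modal axioms. In \ax{AT}, the formula $A$ is first-order and
$A^\sim\equiv\forall k\,(h_0\preceq k\sim h\to A(k))$. In \ax{Hist},
$H\equiv\exists g\,(h=h_0\cdot g\wedge J(g))$. The norm is Euclidean.}
\label{fig:calc}
\end{figure}

\subsubsection{Differential Equations.}
Part (b) only uses known principles of \dL. The side condition of \ax{Inv} is
decidable~\cite{LZZ11}, and all its instances derive from the \dL{} axioms for
invariants~\cite{PT20}. Axiom \ax{Ex} says that bounded solutions do not end
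early. It is a consequence of bounded differential ghosts~\cite{TP21}.

\subsubsection{Parallel Composition.}
Injection remains the way in which properties of a component enter a parallel
composition. Axiom \ax{Hist} adds that the history grows by a chronological
trace on the right channels. The \ax{Join} axioms produce joint runs, and
\ax{AT} moves assumptions into the commitment and the postcondition. Axioms
for these purposes go back to~\cite{BMP24}, and we claim no novelty for them.

\subsubsection{First-Order Reasoning.}
The calculus contains many-sorted first-order logic with equality, with
admissible substitutions only, and the valid formulas of \FOLR{} and Presburger
arithmetic. Its trace axioms say the following, for
$\kappa\equiv\dia{n,u,t}$.
Every trace is $\epsilon$ or of the form $k\cdot\kappa$. Concatenation is
associative with unit $\epsilon$, and $|\epsilon|=0$ and
$|k\cdot\kappa|=|k|+1$. The trace $k\cdot\kappa$ has components $n,u,t$ at
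position $|k|$ and those of $k$ before, and accesses out of range yield $0$.
Projection to $Y$ fixes $\epsilon$, distributes over concatenation, and keeps
or erases $\kappa$ according to whether $n\in Y$. Lastly, $k\preceq g$ means
$\exists l\;k\cdot l=g$.

A \emph{list} is a trace on channel $\aux$, read as the sequence of its values.
Let $\iota(n)$ be the last entry of a list of length $n+1$ that starts at $0$
and rises in steps of $1$. The last two axioms are induction, for all formulas
$\varphi$, and the Archimedean property:
\[\ax{Ind}\;\;\varphi(0)\wedge\forall n\,(\varphi(n)\to\varphi(n+1))\to\forall n\,\varphi(n)
\qquad\ax{Arch}\;\;\forall u\,\exists n\;u\le\iota(n).\]
Induction on lengths gives extensionality and cancellation for traces, and
lists give definitions by recursion. In particular, $\iota$ is an additive
order embedding whose range is closed under products. Thus the integers satisfy
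Peano arithmetic \PA, and we omit $\iota$ from now on.
We write $\vdash\varphi$ for derivability in this calculus, without an oracle.

\subsubsection{First-Order Renditions.}
For a vector field $f$ choose integers $c_f,d_f\ge1$ such that, for all
$B\ge0$, the number $M=c_f(B+1)^{d_f}$ is both a bound and a Lipschitz constant
for $f$ on the ball of radius $B+1$. For an integer $B$ put
$E=MB\cdot9^{MB}$. Given $a$, $b$, and $n\ge1$, let $T=b_\mu-a_\mu$ and define
the Euler points $e_0=a$ and $e_{i+1}=e_i+\frac Tnf(e_i)$. The first-order
formulas
\begin{align*}
\Sol(a,b)&\equiv\exists B\,\big(0\le T\le B\wedge\forall n{>}2E\,
 (\forall i{\le}n\,\|e_i\|\le B\;\wedge\;\|e_n-b\|\le E/n)\big)\\
\Run(a,b)&\equiv\Sol(a,b)\wedge\forall c\,(\Sol(a,c)\wedge c_\mu\le b_\mu\to\chi(c))
\end{align*}
describe $\Flow$ without and with its domain constraint. Replace $\Flow$ by
$\Run$ in Def.~\ref{def:sem}, and code a chain by lists of its states and of
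the positions at which $g$ is cut. Then $F_\alpha$ and $P_\alpha$ become
first-order formulas, and Def.~\ref{def:fsem} turns every formula $\varphi$
into a first-order formula $\varphi^\flat$.

\begin{theorem}[Soundness and elimination]\label{thm:elim}
The calculus is sound, and $\vdash\varphi\leftrightarrow\varphi^\flat$ for
every formula $\varphi$. Hence every valid formula derives from one valid
first-order formula (see Appendices~\ref{app:calc} and~\ref{app:elim}).
\end{theorem}

\subsubsection{Deductive Power.}
Second-order arithmetic \Ztwo{} speaks about numbers and sets of numbers, which
code reals and continuous functions. Its subsystem \ACA{} has induction for
sets and comprehension for formulas without set quantifiers~\cite{Sim09}.
The sentence $\Val(\varphi)$ states the validity of $\varphi$ in this language,
by the clauses of Defs.~\ref{def:sem} and~\ref{def:fsem}. For a safety formula,
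we state validity as the sentence $\Safe(\varphi)$: there is no counterexample,
given as one finite object that lists the states and traces of the offending
runs (Def.~\ref{def:safe}). The schema \ax{LUB} says that each nonempty bounded
set of reals that is first-order definable with parameters has a least upper
bound.

\begin{theorem}[Deductive power]\label{thm:power}
The following hold (see Appendix~\ref{app:arith}).
\begin{enumerate}
\item A safety formula $\varphi$ is derivable iff $\ACA\vdash\Safe(\varphi)$.
\item Any formula $\varphi$ is derivable with \ax{LUB} iff $\Ztwo\vdash\Val(\varphi)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Completeness relative to integer arithmetic]\label{thm:pi}
From a bounded safety formula $\varphi$ one can compute a $\Pi^0_2$ sentence
$\pi_\varphi$ of integer arithmetic such that (see Appendix~\ref{app:arith})
\begin{enumerate}
\item $\varphi$ is valid iff $\pi_\varphi$ is true,
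\item $\vdash\pi_\varphi\to\varphi$, and
\item $\vdash\varphi$ iff $\PA\vdash\pi_\varphi$.
\end{enumerate}
\end{theorem}

The next proposition shows that part (c) of the calculus, the oracle, and the
restriction to safety cannot simply be dropped.

\begin{proposition}[Limits]\label{prop:limits}
The following hold (see Appendix~\ref{app:arith}).
\begin{enumerate}
\item Without part (c) of Fig.~\ref{fig:calc}, the valid formula
$\dia{?\top\,\|\,?\top}\top$ does not derive from the valid first-order formulas.
\item No recursively enumerable set of valid formulas yields all valid bounded
safety formulas.
\item Some formula that \ACA{} proves valid does not derive from the true
sentences of integer arithmetic.
\end{enumerate}
\end{proposition}

\section{Demonstration of the Calculus}

The following system is safe, but with no margin at all. A plant grows
exponentially for one time unit and reports its state to a monitor:
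\begin{align*}
\mathtt{plant}&\equiv v:=1;\;t:=0;\;\{v'=v,t'=1\dom t\le1\};\;?t=1;\;\ch!v\\
\mathtt{monitor}&\equiv\{s'=1\};\;\ch?y;\;z:=y;\;(z:=z+y)^*;\;(z:=z-1)^*.
\end{align*}
The final values of $z$ are the numbers $q\mathrm e-p$ with integers $q\ge1$
and $p\ge0$. Hence $[\mathtt{plant}\,\|\,\mathtt{monitor}]\,z\ne0$ is valid
because $\mathrm e$ is irrational.

These values are dense, so results for robust properties do not apply. No
\FOLR{} invariant for the last loop proves the formula either. With the other
variables fixed, it would hold on a dense semialgebraic set of values $z$, that
is, on a cofinite set. But it has to exclude $0,1,2,\dots$.

Nevertheless, the formula has a proof without an oracle. In \ACA, uniqueness of
solutions identifies the transmitted value with $\sum_i1/i!$, and induction
along the two chains gives $z=q\mathrm e-p$. If this were $0$, then
$\sum_{i>q}q!/i!$ would be an integer strictly between $0$ and $1$, as in
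Fourier's classical argument. Theorem~\ref{thm:power} turns this reasoning into
a derivation.

\section{Related Work}

The closest work is the completeness proof for \dLCHP{} by Brieger, Mitsch, and
Platzer~\cite{BMP24}, which follows their uniform substitution
calculus~\cite{BMP23us}. It revises the logic, including its treatment of time,
while we keep the global time of~\cite{BMP23}. Its oracles contain modalities
for differential equations. Over all formulas, our first-order oracle is
necessarily just as hard, and the gain is that it contains no dynamics. For
bounded safety formulas, Theorem~\ref{thm:pi} lowers the complexity of the
oracle itself. The pattern of expressing the semantics in the assertion
language is due to Cook~\cite{Coo78} and Harel~\cite{Har79}. Describing a
component by its projected history is due to Zwiers et al.~\cite{ZRE85}.

Platzer proved \dL{} complete relative to its discrete fragment by adding an
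axiom for Euler approximation~\cite{Pla12}. Zhan et al.\ prove continuous and
discrete relative completeness for a hybrid Hoare logic~\cite{ZJZWG23}. We take
the use of Euler polygons from~\cite{Pla12}, but derive their connection to the
flow. Platzer and Qian certify numerical approximations by invariants, and
obtain completeness for open properties of compact initial value
problems~\cite{PQ25} and for robust safety over bounded time~\cite{PQ26}. Abou
El Wafa and Platzer do so for robust reachability of hybrid
systems~\cite{AP26}. These results give a proof for each robust instance. Our
tube argument runs inside the calculus, uniformly in the precision, and so
also reaches exact properties.

For discrete programs, provability in Hoare logic and dynamic logic has been
compared with provability in arithmetic by Bergstra and Tucker~\cite{BT83},
H\'ajek~\cite{Haj83}, and Leivant~\cite{Lei04}. Theorem~\ref{thm:power} is in
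that tradition, and we know of no earlier result of this kind for hybrid
systems. Models of \ACA{} made of definable sets, and models made of computable
reals, are standard tools~\cite{Sim09}.

\section{Conclusion}

A compositional calculus for \dLCHP{} proves exactly the safety properties that
arithmetical analysis proves, and with least upper bounds it matches
second-order arithmetic on the whole logic. For bounded safety formulas, what
it misses is a $\Pi^0_2$ fact about the integers.

One gap remains. Validity of bounded safety formulas is $\Pi^0_1$-hard and lies
in $\Pi^0_2$, and we do not know whether a $\Pi^0_1$ oracle suffices. The extra
quantifier comes from exact reachability questions for polynomial differential
equations over bounded time, whose decidability is not known.

\begin{thebibliography}{99}
\bibitem{AP26} Abou El Wafa, N., Platzer, A.: Complete robust hybrid systems reachability. arXiv:2602.22853 (2026)
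\bibitem{Bar75} Barwise, J.: Admissible Sets and Structures. Springer (1975)
\bibitem{BT83} Bergstra, J.A., Tucker, J.V.: Hoare's logic and Peano's arithmetic. Theor. Comput. Sci. 22 (1983)
\bibitem{BMP23} Brieger, M., Mitsch, S., Platzer, A.: Dynamic logic of communicating hybrid programs. arXiv:2302.14546 (2023)
\bibitem{BMP23us} Brieger, M., Mitsch, S., Platzer, A.: Uniform substitution for dynamic logic with communicating hybrid programs. CADE (2023). arXiv:2303.17333
\bibitem{BMP24} Brieger, M., Mitsch, S., Platzer, A.: Complete dynamic logic of communicating hybrid programs. arXiv:2408.05012 (2024)
\bibitem{Coo78} Cook, S.A.: Soundness and completeness of an axiom system for program verification. SIAM J. Comput. 7 (1978)
\bibitem{Haj83} H\'ajek, P.: Arithmetical interpretations of dynamic logic. J. Symb. Log. 48 (1983)
\bibitem{Har79} Harel, D.: First-Order Dynamic Logic. LNCS 68, Springer (1979)
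\bibitem{Lei04} Leivant, D.: Partial correctness assertions provable in dynamic logics. FoSSaCS (2004)
\bibitem{LZZ11} Liu, J., Zhan, N., Zhao, H.: Computing semi-algebraic invariants for polynomial dynamical systems. EMSOFT (2011)
\bibitem{MC81} Misra, J., Chandy, K.M.: Proofs of networks of processes. IEEE Trans. Softw. Eng. 7 (1981)
\bibitem{Pla08} Platzer, A.: Differential dynamic logic for hybrid systems. J. Autom. Reason. 41 (2008)
\bibitem{Pla12} Platzer, A.: The complete proof theory of hybrid systems. LICS (2012)
\bibitem{PQ25} Platzer, A., Qian, L.: Axiomatization of compact initial value problems: open properties. J. ACM (2025)
\bibitem{PQ26} Platzer, A., Qian, L.: Differential equation inductive robustness axiomatization. arXiv:2606.18685 (2026)
\bibitem{PT20} Platzer, A., Tan, Y.K.: Differential equation invariance axiomatization. J. ACM 67 (2020)
\bibitem{Sim09} Simpson, S.G.: Subsystems of Second Order Arithmetic, 2nd edn. Cambridge University Press (2009)
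\bibitem{TP21} Tan, Y.K., Platzer, A.: An axiomatic approach to existence and liveness for differential equations. Formal Aspects Comput. 33 (2021). arXiv:2004.14561
\bibitem{ZJZWG23} Zhan, N., Jin, X., Zhan, B., Wang, S., Guelev, D.: A generalized hybrid Hoare logic. arXiv:2303.15020 (2023)
\bibitem{ZRE85} Zwiers, J., de Roever, W.P., van Emde Boas, P.: Compositionality and concurrent networks: soundness and completeness of a proof system. ICALP (1985)
\end{thebibliography}

\appendix

\section{Details of the Calculus}\label{app:calc}

\begin{proof}[Theorem~\ref{thm:elim}, soundness]
Part (a) is sound by~\cite[Theorem~1]{BMP23}. That proof rests on four facts:
$P_\alpha$ is prefix-closed and contains $\epsilon$; finished runs are runs;
programs change only their bound variables; and truth depends only on free
variables and accessed channels. It uses chronology only in that prefixes and
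projections inherit it, so it applies to our reading of traces.

Axiom \ax V follows from the last two facts. Axioms \ax B, \ax{DW}, \ax{DR},
\ax{Inv}, and the first-order axioms hold by definition. For \ax{DG}, the ghost
$z$ is an integral along the solution, so it exists as long as the solution
does. Axiom \ax{Ex} is the continuation theorem for bounded solutions.

For \ax{AT}, after communication $g$ the recorder holds $h_0\cdot g$. Then
$A^\prec$ and $A^\preceq$ are the two premises in Def.~\ref{def:fsem}, since
$\alpha$ does not change the real variables of $A$. Axiom \ax{Hist} holds
because $J(g)$ is a conjunct of $F_{\alpha\|\beta}$ and $P_{\alpha\|\beta}$. By
cancellation of $h_0$, the premises of the \ax{Join} axioms supply the
conjuncts of $P_{\alpha\|\beta}$ and $F_{\alpha\|\beta}$, respectively. \qed
\end{proof}

By $[\top]$, $[\wedge]$, \ax M, and \ax G, both $[\alpha]$ and $\Box_\alpha$
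are normal modalities, and
\begin{equation}\label{eq:split}
\vdash[\alpha]\ac{\top,C}\psi\leftrightarrow\Box_\alpha C\wedge[\alpha]\psi .
\end{equation}
By \ax V, a formula without free variables bound by $\alpha$ can be carried
into both modalities and out of their duals. We use these steps silently.
From \ax{DR} we get $[o]\psi\to[o\dom\chi]\psi$. From \ax{Inv} and \ax{DR} we get
\begin{equation}\tag{Bar}\label{eq:bar}
\vdash I\wedge[o\dom\chi]\rho\to[o\dom\chi]I
\quad\text{if $I,\rho\in\FOLR$ and $I\to[o\dom\rho]I$ is valid.}
\end{equation}
Its side condition is checked by ordinary reasoning about real solutions.
Quantities that are defined by lists enter $I$ and $\rho$ through fresh real
variables that name them.

\section{Details of the Elimination}\label{app:elim}

Apart from the side conditions of \eqref{eq:bar}, all arguments in this
appendix take place inside the calculus.

\subsection{Differential Equations}

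Let $o$ be a differential equation with vector field $f$. Assume $x=a$ for
fresh variables $a$, and put $t_0=a_\mu$.

\begin{lemma}[Tracking]\label{lem:track}
Let $B$ be an integer with $\|a\|\le B$, let $0\le T\le B$, and let $n>2E$. Put
$\delta=T/n$ and $s_j=t_0+j\delta$. If $j\le n$ and $\|e_i\|\le B$ for all
$i<j$, then
\[[o](\mu=s_j\to\|x-e_j\|\le E/n)\quad\text{and}\quad[o](\mu\le s_j\to\|x\|\le B+1).\]
\end{lemma}
\begin{proof}
Put $r_j=M\delta((1+2M\delta)^j-1)$. Since
$(1+2MB/n)^n\le(1+1/n)^{2MBn}\le9^{MB}$, we have
$r_j+M\delta\le E/n<1/2$. We prove the claim with $r_j$ in place of $E/n$ by
\ax{Ind} on $j$. The case $j=0$, and with it the case $\delta=0$, is
\eqref{eq:bar} for $\rho\equiv\top$ and
\begin{equation}\label{eq:start}
I\equiv\mu\ge t_0\wedge(\mu=t_0\to x=a).
\end{equation}

For the step, let $\delta>0$, write $e,r,s$ for $e_j,r_j,s_j$, and put
$D=2(r+M\delta)$. Take $\rho\equiv(\mu=s\to\|x-e\|\le r)$. Let $I$ be the
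conjunction of the constant facts $r\ge0$, $\delta>0$, $D<1$, $\|e\|\le B$, the
definitions of $M$ and $D$, and
\[s\le\mu\le s+\delta\;\to\;\|x-e-(\mu-s)f(e)\|\le r+(\mu-s)MD .\]
We check that $I\to[o\dom\rho]I$ is valid. A point of this tube satisfies
\[\|x-e\|\le r+M\delta+M\delta D<D<1,\]
because $M\delta<1/2$. While a solution has $\|x-e\|<D$, it has
$\|f(x)-f(e)\|\le MD$. Its distance from the center line $e+(\mu-s)f(e)$ then
grows no faster than the radius. So a solution that is in the tube stays there
up to time $s+\delta$. A solution that starts before time $s$ enters the tube
by $\rho$. This proves the side condition.

The formula $I$ holds initially, since either $\mu<s$, or $j=0$ and $x=e$. The
induction hypothesis gives $[o]\rho$, so \eqref{eq:bar} gives $[o]I$. The tube
lies in the ball of radius $B+1$. At time $s_{j+1}$ it has center $e_{j+1}$ and
radius $r+\delta MD=r_{j+1}$. \qed
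\end{proof}

\begin{lemma}[Solutions]\label{lem:sol}
Under the assumption $x=a$, the following derive:
\begin{enumerate}
\item $\Sol(a,b)\to[o](\mu=b_\mu\to x=b)\wedge\dia{o\dom\mu\le b_\mu}\,x=b$,
\item $[o]\,\Sol(a,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $B$ witness $\Sol(a,b)$. Lemma~\ref{lem:track} with $j=n$ gives
$[o](\mu=b_\mu\to\|x-b\|\le2E/n)$ for all $n>2E$. By \ax{Arch}, every real
$\varepsilon>0$ can replace $2E/n$, and \ax B moves the quantifier for
$\varepsilon$ into the box. This yields the first conjunct. The lemma also
gives $[o](\mu\le b_\mu\to\|x\|\le B+1)$. Thus \ax{DW} and \ax{Ex} give
$\dia{o\dom\mu\le b_\mu}\,\mu=b_\mu$, and the second conjunct follows.

2. By \ax B it suffices to derive $\Sol(a,b)$ from $\dia o\,x=b$. Invariant
\eqref{eq:start} gives $T\ge0$. Let $o^+$ extend $o$ by
$z'=\|x\|^2+\|f(x)\|^2$ for a fresh $z$, and assume $z=\|a\|^2$. By \ax{DG} we
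have $\dia{o^+}\,\mu=b_\mu$. By \ax B and \ax{Arch} there is an integer
$R\ge\max(T,\|a\|)$ with
\begin{equation}\label{eq:ghost}
\dia{o^+}(\mu=b_\mu\wedge z\le R^2).
\end{equation}
We claim that no $s\in[t_0,b_\mu]$ satisfies $[o]\rho$ for
$\rho\equiv(\mu=s\to\|x\|^2>R^2)$. Otherwise \ax{DG} gives $[o^+]\rho$. Take
\[I\equiv\|x\|^2\le z\wedge(\mu>s\to z>R^2).\]
This formula holds initially. It is invariant under $o^+\dom\rho$, because
$z'\ge0$ and $(\|x\|^2)'=2x\cdot f(x)\le z'$. By \eqref{eq:bar} we get
$[o^+](I\wedge\rho)$, hence $[o^+](\mu\ge s\to z>R^2)$. This contradicts
\eqref{eq:ghost}.

Now put $B=R+1$ and let $n>2E$. If some $j\le n$ had $\|e_j\|>B$, then
Lemma~\ref{lem:track} for the least such $j$ would give
$[o](\mu=s_j\to\|x\|>B-1/2)$, against the claim. So all Euler points are
bounded by $B$. Lemma~\ref{lem:track} for $j=n$ and $\dia o\,x=b$ give
$\|e_n-b\|\le E/n$. \qed
\end{proof}

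\begin{lemma}[Domain constraints]\label{lem:run}
Under the assumption $x=a$, both $[o\dom\chi]\,\Run(a,x)$ and
$\Run(a,b)\to\dia{o\dom\chi}\,x=b$ derive.
\end{lemma}
\begin{proof}
For the first formula, by \ax B it suffices to derive $\Run(a,b)$ from
$\dia{o\dom\chi}\,x=b$. Lemma~\ref{lem:sol}(2) gives $\Sol(a,b)$. Suppose that
$\Sol(a,c)$, $c_\mu\le b_\mu$, and $\neg\chi(c)$. Lemma~\ref{lem:sol}(1) and
\ax{DW} give $[o\dom\chi]\,\mu\ne c_\mu$. Apply \eqref{eq:bar} with
$\rho\equiv\mu\ne c_\mu$ and $I\equiv\mu\le c_\mu$. This yields
$[o\dom\chi]\,\mu<c_\mu$, although $b$ is reachable, a contradiction.

For the second formula, assume $\Run(a,b)$. Lemma~\ref{lem:sol}(2) and \ax{DW}
give $[o\dom\mu\le b_\mu](\Sol(a,x)\wedge\mu\le b_\mu)$, hence
$[o\dom\mu\le b_\mu]\chi$. By \ax{DR}, the diamond of Lemma~\ref{lem:sol}(1)
implies $\dia{o\dom\chi}\,x=b$. \qed
\end{proof}

\subsection{Programs}

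By induction on $\alpha$, with \ax{Ind} for chains, the first-order axioms
prove that $F_\alpha(a,g,b)$ and $P_\alpha(a,g)$ each imply $g=g\pr\alpha$, that
$P_\alpha(a,\epsilon)$ holds, and that $F_\alpha(a,g,b)$ implies $b=a$ outside
$\BV(\alpha)$.

\begin{lemma}[Elimination of one modality]\label{lem:one}
For every program $\gamma$ and first-order $\psi$ and $C$, with $\Box_\gamma C$
well-formed, the following derive:
\begin{align}
[\gamma]\psi&\leftrightarrow\forall g,b\,(F_\gamma(x,g,b)\to\psi(b,h\cdot g)),\tag{F}\label{eq:F}\\
\Box_\gamma C&\leftrightarrow\forall g\,(P_\gamma(x,g)\to C(h\cdot g)).\tag{P}\label{eq:P}
\end{align}
\end{lemma}
\begin{proof}
We begin with a criterion. Assume $x=a$ and $h=h_0$ for fresh $a,h_0$. Then
\eqref{eq:F} follows from
\begin{align}
&[\gamma]\,\exists g\,(h=h_0\cdot g\wedge F_\gamma(a,g,x)),\label{eq:upper}\\
&F_\gamma(a,g,b)\to\dia\gamma(x=b\wedge h=h_0\cdot g).\label{eq:lower}
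\end{align}
Indeed, the right side of \eqref{eq:F}, written for $a$ and $h_0$, has no free
variable bound by $\gamma$. So \ax V carries it into the box
\eqref{eq:upper}, where it yields $\psi$. Conversely, $[\gamma]\psi$ and
\eqref{eq:lower} give $\dia\gamma\psi(b,h_0\cdot g)$, and \ax V removes the
diamond. In the same way, \eqref{eq:P} follows from
\begin{equation}\label{eq:commit}
\Box_\gamma\,\exists g\,(h=h_0\cdot g\wedge P_\gamma(a,g))
\quad\text{and}\quad P_\gamma(a,g)\to\Diamond_\gamma\,h=h_0\cdot g .
\end{equation}
We now use induction on $\gamma$, for all $\psi$ and $C$ at once.

\emph{Atomic programs.} For assignments, tests, and communication,
\eqref{eq:F} is a first-order consequence of their axioms. For differential
equations it follows from Lemma~\ref{lem:run} and the criterion. Equivalence
\eqref{eq:P} follows from $[\epsilon]$, $[!]_{\mathrm{ac}}$, and $[\ch?]$.

\emph{Choice and sequence.} The axioms and \eqref{eq:split} distribute both
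modalities over $\cup$. They also give
$[\alpha;\beta]\psi\leftrightarrow[\alpha][\beta]\psi$ and
$\Box_{\alpha;\beta}C\leftrightarrow\Box_\alpha C\wedge[\alpha]\Box_\beta C$.
Apply the induction hypothesis, first to $\beta$ and then to $\alpha$.

\emph{Repetition.} Let $W$ be the right side of \eqref{eq:F} for $\alpha^*$,
and let $W_n$ be its restriction to chains of length $n$. Then
$W\leftrightarrow\forall n\,W_n$ and $W_0\leftrightarrow\psi$. Splitting off
the first step of a chain and using the hypothesis for $\alpha$ gives
$W_{n+1}\leftrightarrow[\alpha]W_n$, and likewise $W\to[\alpha]W$. Thus \ax I
and \ax G give $W\to[\alpha^*]W$, hence $W\to[\alpha^*]\psi$.

For the converse put
$\Phi(n)\equiv\forall x\,\forall h\,([\alpha^*]\psi\to W_n)$.
Axiom $[{}^*]$ gives $\Phi(0)$. Assume $\Phi(n)$. Then \ax V gives
$[\alpha]([\alpha^*]\psi\to W_n)$ in every state. Together with
$[\alpha^*]\psi\to[\alpha][\alpha^*]\psi$, this yields $\Phi(n+1)$. Now
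\ax{Ind} proves \eqref{eq:F}. Axiom \ax I with $A\equiv\psi\equiv\top$ gives
$\Box_{\alpha^*}C\leftrightarrow C\wedge[\alpha^*]\Box_\alpha C$. This proves
\eqref{eq:P}, by the hypothesis for $\alpha$ and \eqref{eq:F} for $\alpha^*$.

\emph{Parallel composition.} Let $\gamma\equiv\alpha\|\beta$, and assume $x=a$
and $h=h_0$. For $\pi\in\{\alpha,\beta\}$ define
\begin{align*}
\psi_\pi&\equiv\exists k\,\big(h\pr\pi=(h_0\pr\pi)\cdot k\wedge\exists c\,(F_\pi(a,k,c)\wedge c_\pi=x_\pi)\big),\\
C_\pi&\equiv\exists k\,\big(h\pr\pi=(h_0\pr\pi)\cdot k\wedge P_\pi(a,k)\big).
\end{align*}
The hypothesis for $\pi$ gives $[\pi]\psi_\pi$ and $\Box_\pi C_\pi$. Every
quantified trace in these formulas is either a list or is forced by a conjunct
to lie on the channels of $\pi$. So we may replace each quantified trace $k$ by
$k\pr(\CN(\pi)\cup\{\aux\})$. The formulas then access only $\CN(\pi)$ and
$\aux$, and their free real variables are among $a$ and $x_\pi$. Hence the side
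condition of $[\|]$ holds, and we obtain
\[[\gamma](\psi_\alpha\wedge\psi_\beta)\quad\text{and}\quad\Box_\gamma(C_\alpha\wedge C_\beta).\]
Inside these modalities, \ax{Hist} provides $g$ with $h=h_0\cdot g$ and $J(g)$.
By cancellation, the witness $k$ for $\pi$ equals $g\pr\pi$. By \ax V, the
variables outside $x_\alpha,x_\beta$ keep their values. This proves
\eqref{eq:upper} and the first half of \eqref{eq:commit}.

Next assume $F_\gamma(a,g,b)$. The hypothesis for $\pi$ gives
$\dia\pi(h=h_0\cdot(g\pr\pi)\wedge x_\pi=b_\pi)$. So $\ax{Join}_F$ and \ax V
prove \eqref{eq:lower}. In the same way, $\ax{Join}_P$ proves the second half
of \eqref{eq:commit}. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:elim}, elimination]
We use induction on $\varphi$. Connectives and quantifiers are immediate. For
$[\alpha]\psi$, rule \ax M replaces $\psi$ by $\psi^\flat$, and \eqref{eq:F}
applies.

For $[\alpha]\ac{A,C}\psi$, let $z$ list the variables that are free in
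$A^\flat$ but not in $A$. From $\vdash A\leftrightarrow A^\flat$ we get
$\vdash A\leftrightarrow\forall z\,A^\flat$. So \ax M replaces $A$, and
likewise $C$ and $\psi$, by first-order formulas, and the ac-box stays
well-formed. Then \ax{AT}, \eqref{eq:split}, and Lemma~\ref{lem:one} produce
the clause of Def.~\ref{def:fsem}.

Finally, if $\varphi$ is valid, then $\varphi^\flat$ is valid by soundness, and
$\varphi$ derives from it. \qed
\end{proof}

\section{Details of the Arithmetic}\label{app:arith}

We use the following facts from~\cite{Sim09}. The system \ACA{} proves weak
K\"onig's lemma, the Heine--Borel theorem, each axiom of real closed fields for
the reals, the intermediate and mean value theorems, boundedness and
integrability of continuous functions on compact intervals, and the local
existence and uniqueness theorems for differential equations (Chapters II--IV).
It has induction for arithmetical formulas, and it is conservative over \PA{}
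(Section IX.1). We read \FOLR{} formulas in quantifier-free form.

\subsection{Counterexamples}

A \emph{$\Sigma$-formula} is built from conditions and formulas $\Run(a,b)$ by
$\wedge$, $\vee$, existential quantifiers of any sort, and bounded universal
integer quantifiers. The formulas $F_\alpha$ and $P_\alpha$ are
$\Sigma$-formulas. So is $\forall k{\prec}g\;A(h\cdot k)$ for a condition $A$,
when written as
$\forall i{<}|g|\,\exists k\,(k\preceq g\wedge|k|=i\wedge A(h\cdot k))$, and
likewise for $\preceq$. Hence, for a safety formula $\varphi$, the existential
closure of $\neg\varphi^\flat$ is provably equivalent to a $\Sigma$-sentence
$\sigma_\varphi$. If $\varphi$ is bounded, then so are the conditions in
$\sigma_\varphi$.

For a $\Sigma$-formula $\sigma$ and a list $w$, let $\sigma^w$ restrict the
existential real quantifiers of this construction to the entries of $w$. It
also restricts the existential trace quantifiers to traces whose values and
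timestamps are entries of $w$. The first-order axioms prove
\begin{equation}\label{eq:reflect}
\sigma\leftrightarrow\exists w\,\sigma^w ,
\end{equation}
by the usual argument for $\Sigma$-reflection~\cite{Bar75}. Namely, $\sigma^w$
implies $\sigma$ and is preserved when $w$ grows. An existential quantifier
appends its witness to $w$, a conjunction concatenates two lists, and a bounded
universal quantifier concatenates finitely many lists by \ax{Ind}.

\begin{definition}\label{def:safe}
$\Safe(\varphi)$ is the sentence $\neg\exists w\,\sigma_\varphi^w$ of
second-order arithmetic. Here $w$ ranges over finite sequences of reals, the
restricted quantifiers range over indices into $w$ and finite sequences of
events made of such indices, and $\Run$ is read as $\Flow$.
\end{definition}

By \eqref{eq:reflect} and Theorem~\ref{thm:elim}, $\Safe(\varphi)$ is true iff
$\varphi$ is valid.

\begin{lemma}[Analysis in \ACA]\label{lem:analysis}
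Fix $f$ and $\rho\in\FOLR$. There are a finite set $Q_\rho$ of polynomials and
formulas $\rho^+,\rho^-\in\FOLR$ such that \ACA{} proves the following.
\begin{enumerate}
\item A solution leads from $a$ to $b$ iff $\Sol(a,b)$. Solutions are unique,
and they continue as long as they stay bounded. The value $\xi(s)$ of a
solution is computable from $a$, $s$, and an integer bound on $\xi$ and on its
duration.
\item For a solution $\xi$ on $[t_0,t_1]$ there are $t_0=u_0<\dots<u_m=t_1$
such that each interior $u_j$ is a simple zero of $q\circ\xi$ for some
$q\in Q_\rho$. On $(u_j,u_{j+1})$ the truth value of $\rho(\xi(s))$ is
constant, and it equals that of $\rho^+(\xi(u_j))$ and of
$\rho^-(\xi(u_{j+1}))$.
\end{enumerate}
Moreover, \ACA{} proves each instance of \ax{Inv}, read as a statement about
solutions.
\end{lemma}
\begin{proof}
1. On a ball, local existence holds with a uniform duration, so bounded
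solutions continue. The tube estimate in Lemma~\ref{lem:track} uses only the
mean value theorem, so it holds for solutions in \ACA. If $\Sol(a,b)$ holds,
the estimate bounds the solution from $a$, which therefore exists up to $b_\mu$
and ends in $b$. Conversely, let an integer $R$ bound a solution and its
duration. As at the end of the proof of Lemma~\ref{lem:sol}, the number $B=R+1$
witnesses $\Sol(a,\xi(s))$ for every time $s$ of the solution. The error bound
$E/n$ makes $\xi(s)$ computable.

2. We follow the Lie derivative method of~\cite{LZZ11}. Let $p$ be a polynomial
in $\rho$, and let $L$ be the Lie derivative along $f$. Hilbert's basis
theorem, applied outside \ACA, provides $N\ge1$ and a polynomial identity
$L^Np=\sum_{i<N}q_iL^ip$. Put the polynomials $L^ip$ for $i<N$ into $Q_\rho$.

Along $\xi$, the vector $(L^ip)_{i<N}$ solves a linear differential equation.
By uniqueness it is zero everywhere or nowhere. In the second case,
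Heine--Borel splits $[t_0,t_1]$ into finitely many intervals, on each of which
some $L^ip$ has no zero. There $L^{i-1}p$ is strictly monotone and has at most
one zero. Descending to $p$ lists the finitely many zeros of $p\circ\xi$. If
$L^ip$ is the first derivative that does not vanish at such a zero, then the
zero is a simple zero of $L^{i-1}p\circ\xi$.

Let the interior $u_j$ be all these zeros, for all $p$. The sign of $p$ just
after any time is that of the first nonzero $L^ip$ with $i<N$, or $0$ if there
is none. Just before that time, it is the same sign multiplied by $(-1)^i$.
Inserting these signs into $\rho$ defines $\rho^+$ and $\rho^-$.

For \ax{Inv}, suppose that $\rho\to[o\dom\chi]\rho$ is valid. Following a local
solution forward or backward shows that
\[\rho\wedge\chi\wedge\chi^+\to\rho^+\qquad\text{and}\qquad\rho^-\wedge\chi^-\wedge\chi\to\rho\]
are valid. They hold in all real closed fields, so \ACA{} proves them. Now take
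a solution within $\chi$ that starts in $\rho$, and a common partition for
$\rho$ and $\chi$. The first implication carries $\rho$ from $u_j$ to
$(u_j,u_{j+1})$, and the second carries it on to $u_{j+1}$. Induction on $j$
finishes the proof. \qed
\end{proof}

Part 2 has the following consequence in any model of \ACA, since each open
piece of the partition contains a rational.
\begin{quote}
$(*)$ Let $K$ be a collection of reals that contains the rationals, $t_0$,
$t_1$, and all simple zeros of $q\circ\xi$ in $(t_0,t_1)$ for $q\in Q_\rho$. If
$\rho$ holds along $\xi$ at all times in $K$, then it holds at all times.
\end{quote}

\subsection{Models}

Let $\Theta$ be the set of derivable first-order formulas. By
Theorem~\ref{thm:elim} and the completeness of first-order logic,
$\vdash\varphi$ holds iff $\varphi^\flat$ is valid in all models of $\Theta$.
In such a model we evaluate $\varphi$ as $\varphi^\flat$.

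\begin{lemma}[From the calculus to analysis]\label{lem:up}
Let $\cM$ be a model of $\Theta$ with integers $N$ and reals $K$. Let
$\cN(\cM)$ consist of $N$ and the subsets of $N$ that are definable in $\cM$
with parameters. Then $\cN(\cM)$ satisfies \ACA, and $K$ embeds into its reals.
If $\cM$ satisfies $\Run(a,b)$, then $\cN(\cM)$ satisfies $\Flow(a,b)$.
Consequently, if $\varphi$ is a safety formula and $\cN(\cM)$ satisfies
$\Safe(\varphi)$, then $\varphi$ is valid in $\cM$.
\end{lemma}
\begin{proof}
The definable sets are closed under arithmetical definitions and satisfy
induction by \ax{Ind}. So \ACA{} holds. By \ax{Arch} and \ax{Ind}, each
$u\in K$ has a definable sequence of approximations $\lfloor2^iu\rfloor/2^i$.
This embeds $K$ as an ordered field that contains the rationals of $\cN(\cM)$,
and it sends lists to finite sequences of reals. The Euler points of the two
structures agree by induction. Thus $\Sol$ has the same meaning in both for
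arguments from $K$.

Assume $\Run(a,b)$ in $\cM$. Lemma~\ref{lem:analysis} gives a solution $\xi$
from $a$ to $b$ on $[t_0,t_1]=[a_\mu,b_\mu]$. Every $c$ in $\cM$ with
$\Sol(a,c)$ and $c_\mu\le t_1$ equals $\xi(c_\mu)$. Recall that $[o]\rho$ holds
in $\cM$ at $a$ iff all $c$ with $\Sol(a,c)$ satisfy $\rho$, and that
\eqref{eq:bar} holds in $\cM$.

For each $s\in K\cap[t_0,t_1]$ there is such a $c$ with $c_\mu=s$. Otherwise
$[o]\,\mu\ne s$ would hold, and \eqref{eq:bar} with $I\equiv\mu\le s$ would
contradict $\Sol(a,b)$. Hence $\chi$ holds along $\xi$ at all times in $K$.

Let $u\in(t_0,t_1)$ be a simple zero of $q\circ\xi$, where $q\in Q_\chi$.
Choose rationals $t_0<s_1<u<s_2<t_1$ such that $u$ is the only zero in
$[s_1,s_2]$. After negating $q$ if necessary, $q(\xi(s_1))<0<q(\xi(s_2))$.
Suppose $u\notin K$. Then $\cM$ satisfies $[o]\rho$ for
\[\rho\equiv(\mu=s_1\to q<0)\wedge(s_1\le\mu\le s_2\to q\ne0).\]
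The formula $I\equiv(s_1<\mu\le s_2\to q<0)$ holds at $a$ and is invariant
under $o\dom\rho$. So \eqref{eq:bar} gives $q(\xi(s_2))<0$, a contradiction.
Hence $u\in K$, and $(*)$ shows $\Flow(a,b)$.

For the last claim, let $\varphi$ fail in $\cM$. By \eqref{eq:reflect}, some
list $w$ satisfies $\sigma_\varphi^w$. By induction on lengths, the traces over
the entries of $w$ correspond to the coded sequences of indices in
Def.~\ref{def:safe}. Conditions have the same truth value in both structures,
and $\Run$ occurs only positively. So $\sigma_\varphi^w$ holds in $\cN(\cM)$.
\qed
\end{proof}

\begin{lemma}[From analysis to the calculus]\label{lem:down}
Let $\cN$ be a model of \ACA{} and $w$ one of its sets. Let $\cM_w$ have the
integers of $\cN$, the field $K$ of reals that are computable from $w$ in the
sense of $\cN$, and as traces the $\cN$-finite sequences of events over $K$.
Then $\Run$ in $\cM_w$ agrees with $\Flow$ in $\cN$, all axioms are valid in
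$\cM_w$, and all rules preserve validity in $\cM_w$. If $\cN$ satisfies \Ztwo,
the same holds for the structure made of all reals of $\cN$, which also
satisfies \ax{LUB}.
\end{lemma}
\begin{proof}
Represent the elements of $K$ by indices of programs with oracle $w$. Every
first-order statement about $\cM_w$ then becomes arithmetical in $w$, so
\ax{Ind} holds. A simple zero of a computable function is computable by
bisection from an isolating interval. Each root of a nonzero polynomial of
standard degree is a simple root of one of its derivatives, so $K$ is real
closed. The other first-order axioms are immediate.

Let $\xi$ be a solution that starts at a state over $K$. By
Lemma~\ref{lem:analysis}(1), $\xi(s)$ lies over $K$ for all its times $s\in K$,
and the interior simple zeros of each $q\circ\xi$ lie in $K$. So $(*)$ applies,
and $\Run$ agrees with $\Flow$. Thus $[o\dom\chi]\psi$ says that $\psi$ holds
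at the end of every solution within $\chi$ whose final time is in $K$.

Now \ax{DW} is clear, and \ax{Inv} holds by Lemma~\ref{lem:analysis}. For
\ax{DR}, let $\xi$ be a solution within $\chi$. The premise $[o\dom\chi]\rho$
gives $\rho$ at all times in $K$, so $(*)$ gives $\rho$ at all times, and the
second premise applies. For \ax{DG}, integration extends a solution to the
ghost, whose values at times in $K$ are again in $K$. For \ax{Ex}, a bound at
all rational times is a bound at all times, so the solution continues to time
$t$. The optional axiom for solutions holds by uniqueness, and the one for
global time holds by definition.

The other axioms and the rules do not depend on properties of differential
equations, except that flows read and change only their own variables. Their
soundness proofs (Appendix~\ref{app:calc}) use induction on the syntax, which
is external, and induction on the length of chains and traces for first-order
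statements, which is \ax{Ind}. So these proofs apply in $\cM_w$.

For all reals of a model of \Ztwo, full comprehension gives \ax{Ind} and
\ax{LUB}, and the rest of the proof is the same. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:power}]
1. If $\ACA\vdash\Safe(\varphi)$, then $\varphi$ is valid in every model of
$\Theta$ by Lemma~\ref{lem:up}, so it is derivable. Otherwise some model of
\ACA{} contains a sequence $w$ with $\sigma_\varphi^w$. By
Lemma~\ref{lem:down}, $\sigma_\varphi^w$ holds in $\cM_w$. So $\varphi$ fails
in $\cM_w$ and is not derivable.

2. If $\varphi$ is derivable with \ax{LUB}, then Lemma~\ref{lem:down} shows
$\Val(\varphi)$ in every model of \Ztwo. Conversely, let
$\Ztwo\vdash\Val(\varphi)$, and let $\cM$ be a model of $\Theta$ and \ax{LUB}.
Each real of $\cN(\cM)$ is the supremum of a set definable in $\cM$, so it lies
in $K$. By \ax{Ind}, each finite sequence of events in $\cN(\cM)$ is a trace of
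$\cM$. Hence $\cM$ is the structure made of all reals of $\cN(\cM)$.

Every set $X$ of $\cN(\cM)$ can be read off, uniformly, from the ternary digits
of $\sum_{i\in X}3^{-i-1}\in K$. So set quantifiers translate into quantifiers
over $K$, and $\cN(\cM)$ has full comprehension. It therefore satisfies \Ztwo{}
and $\Val(\varphi)$. By Lemma~\ref{lem:down}, $\varphi^\flat$ is valid in $\cM$.
As $\cM$ was arbitrary, $\varphi$ is derivable with \ax{LUB}. \qed
\end{proof}

\subsection{Integer Arithmetic}

\begin{lemma}[Normal form]\label{lem:pi}
From a bounded safety formula $\varphi$ one can compute a $\Pi^0_2$ sentence
$\pi_\varphi$ with $\ACA\vdash\Safe(\varphi)\leftrightarrow\pi_\varphi$.
\end{lemma}
\begin{proof}
We argue in \ACA. The $\Sigma^0_2$ formulas are closed under $\wedge$, $\vee$,
existential number quantifiers, and bounded quantifiers. They include the
comparisons of reals and their negations, hence all bounded conditions.

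They are also closed under existential quantification over finite sequences of
reals. Such a sequence is given by its length, an integer bound $m$, and a set
$X$ that supplies the signs in expansions $m\sum_i\pm2^{-i-1}$ of its entries.
Every set $X$ is a valid code. After moving the number quantifiers to the
front, it remains to treat $\exists X\,\psi(X)$ with $\psi\in\Pi^0_1$. By weak
K\"onig's lemma this says that a computable binary tree is infinite, which is
$\Pi^0_1$~\cite[Lemma VIII.2.4]{Sim09}.

It remains to show that $\Flow(a,b)$ is $\Sigma^0_2$. The formula $\Sol$ is
$\Sigma^0_2$ as written. We claim that $\Flow(a,b)$ holds iff $\Sol(a,b)$
holds, with solution $\xi$, and there are states $a=c_0,\dots,c_{2m}=b$ at
strictly increasing times with two properties:
\begin{enumerate}
\item $\Sol(a,c_j)$ and $\chi(c_j)$ hold for all $j\le2m$.
\item For each polynomial $p$ of $\chi$ and each $j<m$, each of $p\circ\xi$ and
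$Lp\circ\xi$ is $\ge0$ throughout or $\le0$ throughout the interval from
$c_{2j}$ to $c_{2j+2}$.
\end{enumerate}
Given a flow, Lemma~\ref{lem:analysis}(2) provides a partition on whose open
pieces all $p$ and $Lp$ have constant sign. Take its points and the midpoints
of its pieces. Conversely, property 2 makes $p\circ\xi$ monotone and of one
weak sign on each interval. If it vanishes at an interior point, then it
vanishes on a subinterval, and hence everywhere by the proof of
Lemma~\ref{lem:analysis}(2). So each $p$ has constant sign on the open
interval, and $\chi(c_{2j+1})$ gives $\chi$ on all of it. This proves the claim.

A witness $B$ for $\Sol(a,b)$ makes $\xi$ computable. By continuity, a weak
sign needs to be checked only at rational fractions of an interval, so it is a
$\Pi^0_1$ property. By the closure properties, $\Flow$ is $\Sigma^0_2$, and
then so is $\exists w\,\sigma_\varphi^w$. Let $\pi_\varphi$ be the negation of
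the resulting sentence. All steps are effective. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:pi}]
Item 1 is Lemma~\ref{lem:pi} in the standard model. For item 2, let a model
$\cM$ of $\Theta$ satisfy $\pi_\varphi$. Then $\cN(\cM)$ has the same integers,
so it satisfies $\pi_\varphi$ and hence $\Safe(\varphi)$. By
Lemma~\ref{lem:up}, $\varphi$ is valid in $\cM$. Thus
$\vdash\pi_\varphi\to\varphi$. Item 3 follows from Theorem~\ref{thm:power}(1),
Lemma~\ref{lem:pi}, and the conservativity of \ACA{} over \PA. \qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:limits}]
1. Change the semantics so that each parallel composition has only the
unfinished run with empty trace. The four facts used in
Appendix~\ref{app:calc} persist. Axiom $[\|]$ stays valid, because its
conclusion now only asks for $C$ in the initial state. Hence everything outside
part (c) stays sound, and first-order formulas keep their meaning. But
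$\dia{?\top\,\|\,?\top}\top$ becomes false.

2. That a two-counter machine does not halt is a bounded safety formula. So the
valid ones are $\Pi^0_1$-hard and not recursively enumerable.

3. A first-order sentence says that the ternary digits of some real form the
characteristic sequence of the halting set. The system \ACA{} proves it. Apply
Lemma~\ref{lem:down} to the standard model and $w=\emptyset$. The structure
$\cM_\emptyset$ satisfies the calculus and all true sentences of integer
arithmetic. Its reals are computable, so it refutes this sentence. \qed
\end{proof}

\end{document}
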